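\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rmh}{\mathrm{h}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\wP}{\widetilde{P}}
\newcommand{\wG}{\widetilde{\mathcal{G}}}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
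\newtheorem{Remark}[Theorem]{Remark}

\title{Compact Contact Groupoids and Compact Lie Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study compact contact groupoids whose Kirillov (Jacobi) structure has leaves of different dimensions. Such a groupoid determines a compact Lie algebra $\g$, and its isotropy algebras are exactly the stabilisers of the non-zero elements of $\g^*$. Suppose that the base has dimension greater than three, and that either its fundamental group is finite or the centre of $\g$ has dimension at most one. We prove that a finite cover of the groupoid is then Morita equivalent to the canonical contact groupoid of a compact Lie group. In particular, a finite cover of the base is the quotient of a closed contact manifold by a free action of this group. The hypotheses are sharp: every totally real number field other than $\mathbb{Q}$ gives singular compact contact groupoids which do not come from a Lie group, and there is a further such groupoid over the three-sphere.
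\end{abstract}

\section{Introduction}

Bruce, Grabowska and Grabowski \cite{BGG} treat a Jacobi bracket on a line bundle over $M$ as a \emph{Kirillov manifold}, i.e., as a homogeneous Poisson structure on a principal $\R^\times$-bundle $P\to M$. The integrating objects, \emph{contact groupoids}, are then homogeneous symplectic groupoids. Every Lie groupoid $\cG_0$ has a \emph{canonical contact groupoid} $\cC(\cG_0)\subset\sT^*\cG_0$, and the last theorem of \cite{BGG} says that these examples are universal: a contact groupoid $\cG$ is realised inside $\cC(\cG/\R^\times)$. The ambient groupoid is built here from $\cG$ itself, so the theorem does not tell us which contact groupoids exist. Lie theory suggests asking this first in the compact case. We show that in this case the canonical examples are universal in a much stronger sense, with a Lie \emph{group} in place of $\cG/\R^\times$.

For symplectic groupoids, compactness has been studied by Crainic, Fernandes and Mart\'inez Torres \cite{CFM1,CFM2,CFM3}. One of their main theorems is that a compact symplectic groupoid is regular, i.e., all its orbits have the same dimension \cite{CFM3}. Contact groupoids behave differently. If $G$ is a compact non-abelian Lie group of rank at least two, then
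\begin{gather*}
\cC(G)=\sT^*G\setminus\{0\}\ \rightrightarrows\ \g^*\setminus\{0\}
\end{gather*}
is compact modulo scaling and has orbits of different dimensions (cf.~\cite{CZ,ZZ}). On the regular side, the relevant transverse geometry is an integral projective structure, see Salazar and Sepe \cite{SS}, and Lerman \cite{Lerman} for the toric case. We know of no global structure theory on the singular side.

Our results on singular compact contact groupoids are the following.
\begin{itemize}\itemsep=0pt
\item Each of them has a \emph{type} $\g$, which is a compact Lie algebra. Every isotropy algebra of $\cC(G)$ occurs in the groupoid, and no other does (Theorem~\ref{thm:type}).
\item Let $\dim M>3$, and let either $\pi_1(M)$ be finite or the centre of $\g$ have dimension at most one. Then a finite cover of the groupoid is Morita equivalent to $\cC(G)$, and its base is the quotient of a closed contact manifold by a free action of $G$ (Theorem~\ref{thm:main}).
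\item The conclusion fails for some groupoid of every other type, and for a groupoid over $S^3$ (Theorem~\ref{thm:sharp}).
\end{itemize}
The condition on the centre holds precisely when \emph{one} isotropy algebra has a one-dimensional centre. Thus a single leaf of this kind forces the global form of the groupoid, although the group $G$ need not occur as an isotropy group. If the source fibres are simply connected, such a leaf also forces $\pi_1(M)$ to be finite.

We take the local theory from Zung \cite{Zung} and from \cite{CFM3}. The use of the Duistermaat--Heckman polynomial to control singular leaves also comes from \cite{CFM3}. The local Hamiltonian spaces are glued by the sheaf-theoretic method which Knop \cite{Knop} developed for multiplicity free manifolds. In one case the group containing the gluing obstruction is non-zero, and we show that the obstruction still vanishes by a computation in the spirit of Blanchard \cite{Blanchard}. The arithmetic examples are built on Liouville manifolds found by Massot, Niederkr\"uger and Wendl \cite{MNW}.

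\begin{Remark}
We do not classify the contact $G$-manifolds which appear in Theorem~\ref{thm:main}. Every fat principal $G$-bundle over a closed manifold, in the sense of Weinstein \cite{Weinstein}, gives one, so such a classification would include a long-standing problem on fat bundles (cf.~\cite{FZ}).
\end{Remark}

The two theories compare as follows.

\begin{center}\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|p{6.6cm}||p{6.6cm}|}
\hline
\textbf{Compact symplectic groupoids} & \textbf{Compact contact groupoids}\\
\hline
\emph{Action variables}: defined up to constants. & \emph{Action variables}: normalised by homogeneity.\\
\hline
\emph{Singular leaves}: do not occur. & \emph{Singular leaves}: governed by one finite root system.\\
\hline
\emph{Isotropy algebras}: abelian. & \emph{Isotropy algebras}: in the singular case, those of $\cC(G)$.\\
\hline
\end{tabular}
\end{center}

\textbf{Arrangement of paper.} Section~\ref{sec:local} contains the definitions, the local model and the action variables. In Section~\ref{sec:type} we construct the type and describe the orbit space. The Morita equivalence is built in Section~\ref{sec:morita}. Section~\ref{sec:examples} contains the examples.

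\section{Compact contact groupoids}\label{sec:local}

\subsection{Definitions and gauge groupoids}
All groupoids are Hausdorff and have connected source fibres, and $M$ is connected. A contact groupoid over $M$ is a symplectic groupoid $(\cG,\omega)\rightrightarrows P$ with a principal $\R^\times$-action $\rmh$ by automorphisms, such that $\rmh_\tau^*\omega=\tau\omega$ and $P/\R^\times=M$.

\begin{Definition}
A contact groupoid is \emph{compact} if $\cG/\R^\times$ is compact. It is \emph{singular} if the Poisson structure of $P$ does not have constant rank.
\end{Definition}

By the splitting $\cG\simeq(\cG/\R^\times)\times_MP$ of \cite{BGG}, the source map of a compact contact groupoid is proper. A \emph{finite cover} of $\cG$ is the action groupoid of $\cG$ on a finite covering space of $P$.

Our statements allow for finite covers, so from now on we replace $P$ by one of its components and keep only the action of $\R_+$. This replaces $M$ by a cover of degree at most two. Conversely, a groupoid with such an $\R_+$-action gives the contact groupoid $\cG\times_{\R_+}\R^\times$. We write $\nabla$ for the Euler vector field.

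Let a compact group $K$ act freely on a symplectic manifold $(Q,\omega_Q)$, with moment map $\mu$. The \emph{gauge groupoid}
\begin{gather}\label{gauge}
(Q\times_\mu Q)/K\ \rightrightarrows\ Q/K
\end{gather}
is a symplectic groupoid, with the form induced by $\pr_1^*\omega_Q-\pr_2^*\omega_Q$. The manifold $Q$ is a Morita equivalence, in the sense of Xu \cite{Xu}, between \eqref{gauge} and the restriction of $\sT^*K$ to $\mu(Q)$.

\begin{Example}\label{ex:gauge}
Let $G$ be compact, connected, non-abelian and of rank at least two. Let it act freely on a closed connected cooriented contact manifold $Y$, with orbits transverse to the contact distribution. On the symplectisation $Q$ of $Y$, the homogeneous moment map is a nowhere vanishing submersion. It is therefore a fibre bundle over the simply connected manifold $\g^*\setminus\{0\}$, with compact connected fibres. The gauge groupoid of $Q$ is a singular compact contact groupoid over $Y/G$, Morita equivalent to $\cC(G)$. We denote it by $\cC(Y,G)$. For the cosphere bundle of $G$ we get $\cC(G)$ itself.
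\end{Example}

\subsection{Local models}
Let $\cG\rightrightarrows P$ be a symplectic groupoid with proper source map. We use the following normal form, which is \cite[Theorem~2.1]{CFM3} together with its proof and rests on \cite{Zung}.

\emph{Let $K$ be the isotropy group at $x\in P$. There are an invariant ball $V\subset\kk^*$ centred at $0$ and a free Hamiltonian $K$-manifold $\mu\colon Q\to V$ whose gauge groupoid is the restriction of $\cG$ to an invariant neighbourhood of $x$. The manifold $Q$ is the union of the source fibres over a transversal through $x$. These are the fibres of $\mu$, with $\mu^{-1}(0)=s^{-1}(x)$, and $Q\to P$ is the target map.}

In particular, $\mu$ is a proper submersion. We call a point \emph{regular} if its isotropy algebra is abelian. The other points form locally a finite union of submanifolds of codimension at least three. All isotropy groups have the same rank $r$, and the regular leaves have dimension $2d=\dim P-r$.

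For a maximal torus $T\subset K$ we denote by $\ft^*_+$ a closed Weyl chamber of the identity component $K^0$, and by $\mu_+\colon Q\to\ft_+^*$ the map induced by $\mu$. Roots are normalised to be integral on $\ker\exp$, so that coroots lie in $\ker\exp$.

\subsection{Action variables and volume}
Let now $\cG$ be a compact contact groupoid. Since $s$ is a fibre bundle with a section, the image of $\pi_1(s^{-1}(x))$ under the target map is a normal subgroup of $\pi_1(P,x)$. Let $\wP\to P$ be the corresponding cover and $\Pi$ its deck group. Lifting the target map along source fibres defines an action of $\cG$ on $\wP$. The action groupoid $\wG\rightrightarrows\wP$ is a symplectic groupoid with the same source fibres as $\cG$, and
\begin{gather}\label{onto}
\pi_1\big(s^{-1}(x)\big)\to\pi_1(\wP)\quad\text{is onto.}
\end{gather}
Let $B$ be the orbit space of $\wG$, and $B^\circ$ its regular part, which is connected and dense. The space $B$ is Hausdorff and $\wP\to B$ is proper. Hence $\Pi\times\R_+$ acts on $B$ properly and cocompactly.

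\begin{Proposition}\label{prop:action}
There are a representation $E$ of $\Pi$ of dimension $r$, an invariant lattice $\sL\subset E^*$ and a $\Pi\times\R_+$-equivariant map $\delta\colon B\to E\setminus\{0\}$ with the following property. For a local model of $\wG$ centred at an orbit $b$, one can identify $(\ft,\ker\exp)$ with $(E^*,\sL)$ so that $V\cap\ft_+^*$ is a neighbourhood of $b$ in $B$ and
\begin{gather*}
\delta(\eta)=\delta(b)+\eta,\qquad \eta\in V\cap\ft^*_+.
\end{gather*}
The coroots of $K$ vanish on $\delta(b)$.
\end{Proposition}

\begin{proof}
In a local model, the affine functions of $\mu_+$ are defined on the covering space $Q/K^0$ of $Q/K$, so they form a local system of continuous functions on $Q/K$. At regular points the isotropy algebra is the conormal space of the leaf, and the affine functions with linear part in $\ker\exp$ are the functions whose differential lies in the kernel of the exponential map of the isotropy group. This description does not involve the model. The regular set is dense and its complement does not disconnect any connected open set, so we get a local system on $\wP$. Its pull-back to $Q$ is trivial, so it is trivial by \eqref{onto}.

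The map $\rmh_\tau$ multiplies the lattice of differentials by $\tau$. Hence $\nabla a-a$ is constant for every section $a$, and there is a unique way of making $a$ homogeneous by adding a constant. Let $E^*$ be the space of homogeneous sections and $\delta$ the evaluation map. It is constant on orbits, so $\mu_+$ is invariant under the whole of $K$, and $V/K=V\cap\ft^*_+$.

Thus $\delta$ is locally injective. If $\delta(b)=0$, then $b$ is fixed by $\R_+$, which is impossible for a compact orbit. Finally, $\tau b$ has the same isotropy algebra as $b$. For $\tau$ near $1$ it therefore lies on every wall of the chart, which gives the last statement.
\end{proof}

So $B$ is a manifold with corners. To a wall through $b$ there correspond a simple root $\alpha\in E$ and a coroot $\alpha^\vee\in\sL$, and they are locally constant along the wall. They do not depend on the model. Indeed, $\alpha^\vee\circ\delta$ is the area of the two-spheres in the nearby leaves which collapse at the wall, and $\alpha$ is the direction in which all smooth invariant functions have zero derivative on the wall, normalised by $\alpha^\vee(\alpha)=2$. We call $\ker\alpha^\vee$ a \emph{mirror} and write $s_\alpha(\xi)=\xi-\alpha^\vee(\xi)\alpha$.

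For a regular point $x\in\wP$ lying over $b\in B^\circ$, the identity component of the isotropy group is $T=E^*/\sL$. The finite cover $S_x=s^{-1}(x)/T$ of the leaf is a closed symplectic manifold, with form $\omega_x$. Let $c\colon E\to H^2(S_x;\R)$ be the characteristic map of the $T$-bundle $s^{-1}(x)$. The next statement is the homogeneous form of the Duistermaat--Heckman theory of \cite{CFM3}.

\begin{Proposition}\label{prop:volume}
With the appropriate sign convention for $c$, we have $[\omega_x]=c(\delta(b))$. There is a homogeneous polynomial $f$ of degree $d$ on $E$ such that $f(\delta(b))$ is the volume of $S_x$ for all $b\in B^\circ$. It satisfies $f\circ s_\alpha=-f$ for the root $\alpha$ of every wall.
\end{Proposition}

\begin{proof}
In a local model, the manifolds $\mu^{-1}(\eta)/T$, $\eta\in V\cap\ft^*$, form a trivial family, and $\omega_Q$ induces a closed two-form on each. The class of this form is affine in $\eta$ with linear part $c$; the proof in \cite{DH} does not use non-degeneracy. So $[\omega_x]-c(\delta(b))$ is locally constant. It is also homogeneous of degree one, hence zero. Put $f(\xi)=\int c(\xi)^d/d!$. This polynomial is locally constant in $x$, and the regular set is connected.

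Let $\eta$ be a generic point of a wall. The Weyl element of its stabiliser acts on $\mu^{-1}(\eta)/T$ as the antipodal map on the fibres of an $S^2$-bundle. It reverses the orientation and takes $c(\xi)$ to $c(s_\alpha\xi)$. Hence $f\circ s_\alpha=-f$.
\end{proof}

In particular, $f$ vanishes on all mirrors and is positive on $\delta(B^\circ)$.

\section{The type and the orbit space}\label{sec:type}
From now on $\cG$ is singular.

\subsection{Mirrors}
Let $E_0\subset E$ be the intersection of all mirrors. Put $z=\dim E_0$ and $k=r-z\ge1$.

\begin{Proposition}\label{prop:mirrors}
The reflections $s_\alpha$ generate a finite group acting on $E/E_0$. There are exactly $k$ mirrors, and they bound a closed chamber $C$ of this group. The map $\delta$ is a local homeomorphism from $B$ to the preimage $\widetilde C\subset E$ of $C$.
\end{Proposition}

\begin{proof}
Consider the primitive elements of $\sL$ which vanish on $E_0$ and divide $f$. They form a finite set which spans $(E/E_0)^*$ and is permuted by every $s_\alpha$. So the group is finite. Each of its reflections is conjugate to some $s_\alpha$, so $f$ vanishes over all its reflecting hyperplanes. The connected set $\delta(B^\circ)$ therefore projects into one chamber $C$.

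Near a generic point of a wall, the image of $\delta$ contains a half-ball. So every mirror supports a facet of $C$. The chamber is a simplicial cone with $k$ facets, and the mirrors intersect in $E_0$, so all the facets occur.

Let $\ell_1,\dots,\ell_k\in\sL$ be the primitive functionals with $\widetilde C=\{\ell_i\ge0\text{ for all }i\}$. Near $b$, the map $\delta$ is a homeomorphism onto a neighbourhood of $\delta(b)$ in $\{\ell_i\ge0\text{ for }i\in I\}$, where $I$ labels the walls through $b$. If $\ell_j(\delta(b))=0$, then $\ell_j$ is non-negative on this cone. As the $\ell_i$ are linearly independent, $j\in I$.
\end{proof}

We write $\ell\colon B\to C$ for the induced map, and
\begin{gather*}
B_i=\{\ell_i\circ\delta=0\},\qquad \Sigma=\ell^{-1}(0).
\end{gather*}
The group $\Pi$ permutes the $\ell_i$. Let $\Pi'$ be the subgroup of finite index which fixes each of them.

\begin{Proposition}\label{prop:bundle}
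The map $\ell\colon B\setminus\Sigma\to C\setminus\{0\}$ is a trivial fibre bundle. Its fibre $N$ is a connected manifold of dimension $z$.
\end{Proposition}

\begin{proof}
The action of $\Pi'\times\R_+$ is proper and cocompact. So there is an invariant Riemannian metric on $B$, and it is complete. By a partition of unity, there are also $\Pi'$-invariant vector fields $X_1,\dots,X_k$, homogeneous of degree $-1$, with $X_i\ell_j=\delta_{ij}$. They define an Ehresmann connection for $\ell$.

The fields $(\ell_1+\dots+\ell_k)X_i$ are invariant, hence bounded. The horizontal lift of a compact path in $C\setminus\{0\}$ thus has bounded speed. It cannot leave through the boundary, because $\delta$ is a local homeomorphism to $\widetilde C$. So the connection is complete. The base is star-shaped about any interior point, so the bundle is trivial. Its total space is connected, because $B^\circ$ is dense in it.
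\end{proof}

\subsection{The type}

\begin{Theorem}\label{thm:type}
A singular compact contact groupoid determines a compact semisimple Lie algebra $\fs$ of rank $k$, such that its isotropy algebras are, up to isomorphism, exactly the stabilisers of the non-zero elements of $\g^*$, where $\g=\fs\oplus\R^z$.

If $k\ge2$, then the root and the coroot are constant on each $B_i$, and they define a root datum on $(E,\sL)$. Moreover, $B$ is affinely isomorphic to an open subset of $N\times C$ containing $N\times(C\setminus\{0\})$.
\end{Theorem}

\begin{proof}
If $k=1$, put $\fs=\su(2)$. The singular orbits are the points of $\Sigma$, their isotropy algebra is $\g$, and $z\geq1$ because $\delta$ does not vanish.

Let $k\ge2$. By Proposition~\ref{prop:bundle}, $B_i\setminus\Sigma$ is connected, and it is dense in $B_i$. So $B_i$ has a single root $\alpha_i$ and a single coroot $\alpha_i^\vee$, and these are fixed by $\Pi'$. By Proposition~\ref{prop:mirrors}, the integers $\alpha_i^\vee(\alpha_j)$ form a Cartan matrix of finite type. Let $\fs$ be the corresponding compact Lie algebra. We have a $\Pi'$-invariant splitting $E=E_0\oplus E_1$, where $E_1$ is spanned by the $\alpha_i$, and we get a root datum.

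The isotropy algebra at $b$ has rank $r$ and simple roots $\{\alpha_i\colon b\in B_i\}$. By Proposition~\ref{prop:bundle}, every proper subset of the simple roots occurs in this way. It remains to see that the full set occurs if and only if $z>0$. If $z=0$, then $\Sigma$ is empty because $\delta$ does not vanish. Suppose that $\Sigma$ is empty. Then $\Pi'$ acts properly and cocompactly on a fibre $N$ of $\ell$. It preserves the Lebesgue measure of $N$, as it preserves $\sL$ and acts trivially on $E/E_0$. The projection $E\to E_0$, viewed as a vector field, is tangent to $N$, is $\Pi'$-invariant and has divergence $z$. Its flow multiplies the finite volume of $N/\Pi'$ by $e^{zt}$. Hence $z=0$.

For the last statement, take the $X_i$ in the proof of Proposition~\ref{prop:bundle} to be constant vectors in $E_1$. The trivialisation is then affine. The charts at the points of $\Sigma$ show that it extends to a local homeomorphism $B\to N\times C$. This map is injective on a dense open set and $B$ is Hausdorff, so it is injective.
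\end{proof}

\begin{Definition}
We call $\g=\fs\oplus\R^z$ the \emph{type} of $\cG$.
\end{Definition}

By the theorem, $z\le1$ if and only if some isotropy algebra has a one-dimensional centre.

\subsection{When the orbit space is a Weyl chamber}

\begin{Proposition}\label{prop:chamber}
Suppose that $z\le1$ or that $\pi_1(M)$ is finite. Then $\Pi$ is finite, $\delta$ is a homeomorphism of $B$ onto $\widetilde C\setminus\{0\}$, and all isotropy groups of $\wG$ are connected.
\end{Proposition}

\begin{proof}
If $\pi_1(M)$ is finite, so is $\Pi$. If $z=0$, then $B=C\setminus\{0\}$ by Proposition~\ref{prop:bundle}, so $\Pi$ acts properly on a simplex and is finite. Let $z=1$ and let $u$ be an interior point of $C$. Then $\ell^{-1}(\R_{\ge0}u)/\R_+$ is a one-dimensional manifold with interior $N$ and boundary $\Sigma/\R_+$. It is connected, and $\Sigma$ is not empty. So $\Sigma/\R_+$ has one or two points. As $\Pi'$ acts on this set properly, it is finite.

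In all cases $B/\R_+$ is compact. The local homeomorphism $B/\R_+\to(\widetilde C\setminus\{0\})/\R_+$ is then a covering of a contractible space, hence a homeomorphism.

The regular part of $\wP$ is now a fibre bundle over the contractible set $B^\circ$, and its complement has codimension at least three. So a regular leaf has the same fundamental group as $\wP$. By \eqref{onto} and the homotopy sequence of the principal bundle $s^{-1}(x)$ over the leaf, regular isotropy groups are connected. In an arbitrary local model, $K$ and $K^0$ have the same orbits in $V$. Every component of $K$ thus meets the stabiliser of a regular element, and so $K$ is connected.
\end{proof}

Assume these hypotheses, and identify $B$ with $\widetilde C\setminus\{0\}$. When $k=1$, the singular points of $\wP$ form a submanifold of codimension three. Let $\widehat P$ be the real oriented blow-up along it. In a local model $\widehat P=\mu^{-1}(\ft^*_+)/T$. Thus $\widehat P\to B$ is a trivial bundle whose fibre $S$ is a regular leaf, and $\partial\widehat P$ is an $S^2$-bundle over the singular set. The equality $[\omega_\xi]=c(\xi)$ in $H^2(S;\R)$ holds for all $\xi\in B$, where for $\xi$ on the wall $\omega_\xi$ is the pull-back of the form of the singular leaf.

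\begin{Proposition}\label{prop:group}
Under the hypotheses of Proposition~\ref{prop:chamber}, let $\dim M>3$. Then there is a compact connected Lie group $G$, with Lie algebra $\g$ and maximal torus $T$, such that $B=\ft^*_+\setminus\{0\}$ and the isotropy group of $\wG$ over $\xi\in B$ is isomorphic to $G_\xi$ by an isomorphism which is the identity on $T$.
\end{Proposition}

\begin{proof}
Compact connected Lie groups are classified by root data. So it suffices to show that the root and the coroot are constant on each $B_i$. For $k\geq2$ this is Theorem~\ref{thm:type}. For $k=1$ and $z\ge2$ the wall $E_0\setminus\{0\}$ is connected.

Let $k=z=1$. The wall consists of two rays, spanned by $\pm e$, with roots $\alpha_\pm$. They give two $S^2$-fibrations of $S$ over singular leaves, with fibre classes $F_\pm$, and $c(\xi)(F_\pm)=\alpha_\pm^\vee(\xi)$. The class $c(\pm e)$ is the pull-back of the symplectic class of the corresponding base. So $c(e)^{d-1}$ is Poincar\'e dual to a non-zero multiple of $F_+$, and also of $F_-$. In a leaf close to the corresponding ray, $F_\pm$ is represented by a symplectic sphere with trivial normal bundle, so $c_1(S)(F_\pm)=2$. Hence $F_+=F_-$ in real homology, and $\alpha_+^\vee=\alpha_-^\vee$.

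If $\alpha_+\neq\alpha_-$, then $s_{\alpha_+}s_{\alpha_-}$ is a non-trivial shear along $E_0$. All its powers preserve $f$, so $f$ is a multiple of $\ell_1^d$. But the derivative of $f$ at $e$ in the direction $\alpha_+$ is
\begin{gather*}
\frac1{(d-1)!}\int_Sc(\alpha_+)\,c(e)^{d-1}\ne0 .
\end{gather*}
Thus $d=1$ and $\dim M=2d+r-1=3$, which we have excluded.
\end{proof}

\section{Morita equivalence with a canonical contact groupoid}\label{sec:morita}
We keep the hypotheses and the group $G$ of Proposition~\ref{prop:group}.

\subsection{Local presentations}

\begin{Definition}
A \emph{presentation} over an open set $O\subset B$ is a free Hamiltonian $G$-manifold $(Q,\omega_Q,\mu)$, together with a symplectic isomorphism of its gauge groupoid with the part of $\wG$ over $O$, such that the induced map $Q\to B$ is $\mu_+$.
\end{Definition}

An automorphism of a presentation preserves $\mu$ and induces the identity on the gauge groupoid. It therefore has the form $y\mapsto a(\mu(y))\cdot y$, where $a\colon G\cdot O\to G$ is equivariant and $a(\eta)\in G_\eta$. It is determined by the restriction of $a$ to $O\cap B^\circ$, which takes values in $T$. The next proposition shows that the maps $a$ which occur do not depend on $Q$. They form a sheaf $\cA$ of abelian groups on $B$.

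Let $C^\infty_B$ be the sheaf on $B$ of smooth $G$-invariant functions. Let $\cE$ be the sheaf of functions which, near each $\xi\in B$, have the form $F+\lambda$, where $F\in C^\infty_B$ and $\lambda\in\ft$ is a linear function with $\alpha_i(\lambda)\in\Z$ whenever $\xi\in B_i$.

\begin{Proposition}\label{prop:local}
Presentations exist locally, and any two are locally isomorphic. There are exact sequences of sheaves
\begin{gather}
0\to\sL\oplus\R\to\cE\xrightarrow{\ \exp\circ\,\rmd\ }\cA\to0,\label{seq1}\\
0\to C^\infty_B\to\cE\to\bigoplus_{i=1}^k\Z_{B_i}\to0,\label{seq2}
\end{gather}
where the last map in \eqref{seq2} is the derivative along $\alpha_i$ at the points of $B_i$.
\end{Proposition}

\begin{proof}
Fix $\xi\in B$. Put $K=G_\xi$, and let $V$ be a small invariant ball about $\xi$ in $\kk^*$. By the cross-section theorem \cite{GS}, $Q\mapsto\mu^{-1}(V)$ is an equivalence between Hamiltonian $G$-manifolds with moment map in $G\cdot V$ and Hamiltonian $K$-manifolds with moment map in $V$. It does not change the gauge groupoid. So we can work with $K$. By Proposition~\ref{prop:group}, the local model, with its moment map shifted by $\xi$, gives a presentation.

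Given two presentations $Q$ and $Q'$, the composition $R=(Q\times_{\wP}Q')/\wG$ is a symplectic Morita equivalence of $\sT^*K|_V$ with itself. It is a Hamiltonian $K\times K$-manifold. Its fibre over $\xi$ is a single Lagrangian orbit, whose stabiliser is the graph of an automorphism $\sigma$ of $K$. By the equivariant Lagrangian neighbourhood theorem, after shrinking $V$, the manifold $R$ is $\sT^*K|_V$ with one of the two actions twisted by $\sigma$. Both presentations induce the same map to $B$, so $\sigma$ acts trivially on $\kk^*/K$. Hence $\sigma$ is inner, $R$ is the identity equivalence, and $Q\simeq Q'$.

Let $a\colon V\to K$ be equivariant, with $a(\eta)\in K_\eta$. Then $a(\xi)$ is central in $K$. This means that $a(\xi)=\exp\lambda$, where the roots of $K$ are integral on $\lambda\in\ft$. Near $\xi$ we can write $a=a(\xi)\exp\beta$, where $\beta\colon V\to\kk$ is an invariant one-form with $\beta(\eta)\in\kk_\eta$. The map $y\mapsto\exp\beta(\mu(y))\cdot y$ is the time-one flow of the vector field which is $\omega_Q$-dual to $\mu^*\beta$. This flow preserves $\mu$, so it changes $\omega_Q$ by $\pm\mu^*\rmd\beta$. Thus $a$ defines an automorphism if and only if $\beta=\rmd F$ with $F$ invariant, and then $a=\exp\rmd(F+\lambda)$ on the open chamber. We have $a=1$ if and only if $\rmd(F+\lambda)\in\sL$. This proves \eqref{seq1}.

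The derivative of $F+\lambda$ along $\alpha_i$ on $B_i$ is $\alpha_i(\lambda)$. These integers can be prescribed freely, since the simple roots are linearly independent. If they all vanish, then $\lambda$ is central in $\kk$, so it is a smooth invariant function on $V$. This proves \eqref{seq2}.
\end{proof}

\subsection{The gluing obstruction}

\begin{Proposition}\label{prop:global}
There is a presentation over the whole of $B$.
\end{Proposition}

\begin{proof}
Choose presentations $Q_p$ over the members of a sufficiently fine open cover, and isomorphisms $\varphi_{pq}$ over the double intersections. The triple products $\varphi_{pq}\varphi_{qt}\varphi_{tp}$ form a \v Cech cocycle with values in $\cA$. If its class in $H^2(B;\cA)$ vanishes, the $\varphi_{pq}$ can be corrected so that the $Q_p$ glue.

The space $B$ is contractible and the sheaf $C^\infty_B$ is fine. So \eqref{seq1} and \eqref{seq2} give
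\begin{gather}\label{H2}
H^2(B;\cA)\simeq H^2(B;\cE)\simeq\bigoplus_iH^2(B_i;\Z).
\end{gather}
For $k\ge2$ each $B_i$ is contractible. For $k=1$ we have $B_1=E_0\setminus\{0\}$. Thus \eqref{H2} vanishes unless $k=1$ and $z=3$.

In the remaining case, write $\alpha=\alpha_1$ and let $n\in H^2(B_1;\Z)\simeq\Z$ be the obstruction. After refining the cover and correcting the $\varphi_{pq}$, the triple products are $\exp\rmd F_{pqt}$ for a cocycle $F_{pqt}$ with values in $\cE$. Then $n$ is represented by the integers $\alpha(\rmd F_{pqt})|_{B_1}$. The $\rmd F_{pqt}$ form a cocycle of continuous $\ft$-valued functions, so they are the coboundary of a cochain $u_{pq}$. The maps $\varphi_{pq}\exp(-u_{pq})$ glue the spaces $\mu_p^{-1}(\ft^*_+)$ to a topological principal $T$-bundle over $\widehat P$. Its characteristic map extends $c$, and we denote it by $c\colon E\to H^2(\widehat P;\R)$ again. Since $\widehat P$ retracts onto $S$,
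\begin{gather}\label{nil}
c(\xi)^{d+1}=0\qquad\text{for all }\xi\in E.
\end{gather}

Let $v\in H^2(\partial\widehat P;\R)$ be the Euler class of the vertical bundle of the $S^2$-bundle $\partial\widehat P$. Over the wall, the line bundle associated with $\mu_p^{-1}(\ft^*_+)$ and $\alpha$ is this vertical bundle, and the identifications are compatible with the $\varphi_{pq}$. The correction by $\exp(-u_{pq})$ tensors it with a line bundle over $B_1$ whose Chern class is $\pm n$. Choosing the sign of $n$ accordingly, we have
\begin{gather*}
c(\alpha)=v+n\qquad\text{on }\partial\widehat P.
\end{gather*}
Let $\iota$ be the fibrewise antipodal map of $\partial\widehat P$. It changes the sign of $v$. It fixes every class of degree two which vanishes on the fibres, since such a class is pulled back from the base. In particular, it fixes $n$, and $c(e)$ for $e\in E_0$. Hence
\begin{gather*}
\iota^*c(e-\alpha)=c(e+\alpha)-2n .
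\end{gather*}
Raise this to the power $d+1$, and use \eqref{nil} and $n^2=0$. We get $n\,c(e+\alpha)^d=0$. Integrating over the part of $\partial\widehat P$ which lies over the unit sphere $S^2\subset E_0$, we obtain $n[S^2]\,f(e+\alpha)=0$. But $e+\alpha\in B^\circ$, so $f(e+\alpha)>0$. Hence $n=0$.
\end{proof}

\subsection{Homogeneity}

\begin{Theorem}\label{thm:main}
Let $\cG$ be a singular compact contact groupoid of type $\g$ over a manifold $M$ with $\dim M>3$. Suppose that the centre of $\g$ has dimension at most one, or that $\pi_1(M)$ is finite. Then there are a compact connected Lie group $G$ with Lie algebra $\g$ and a closed contact manifold $Y$, with a free $G$-action transverse to the contact distribution, such that a finite cover of $\cG$ is isomorphic to $\cC(Y,G)$. In particular:
\begin{itemize}\itemsep=0pt
\item this cover is Morita equivalent to the canonical contact groupoid $\cC(G)$;
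\item its Kirillov manifold is the quotient of the symplectisation of $Y$ by $G$;
\item the space of leaves of $Y/G$ is the spherical Weyl chamber $(\ft^*_+\setminus\{0\})/\R_+$.
\end{itemize}
\end{Theorem}

\begin{proof}
By Proposition~\ref{prop:chamber}, $\wG$ is a finite cover of $\cG$. Let $\mu\colon Q\to\g^*\setminus\{0\}$ be a presentation over $B$. We have to lift the action of $\R_+$ to $Q$.

The one-form $\theta=i_\nabla\omega$ on $\wG$ is a multiplicative primitive of $\omega$. Its pull-back to $Q\times_\mu Q$ is therefore a cocycle in the complex
\begin{gather*}
0\to\Omega^j(\g^*\setminus\{0\})\to\Omega^j(Q)\to\Omega^j(Q\times_\mu Q)\to\Omega^j(Q\times_\mu Q\times_\mu Q)\to\cdots
\end{gather*}
with $j=1$. This complex is exact for every surjective submersion \cite[Section~8]{Murray}. So the pull-back equals $\pr_1^*\vartheta-\pr_2^*\vartheta$ for a one-form $\vartheta$ on $Q$, which we make $G$-invariant by averaging. Exactness for $j=2$ gives $\omega_Q-\rmd\vartheta=\mu^*\beta$, with $\beta$ closed and invariant. As $\dim\g\ge4$, the form $\beta$ has an invariant primitive. Adding its pull-back to $\vartheta$, we get $\rmd\vartheta=\omega_Q$.

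Let $Z$ be the invariant vector field with $i_Z\omega_Q=\vartheta$. The moment map defined by $\vartheta$ is $\mu+\zeta$ for a central constant $\zeta\in\g^*$, and $Z\mu=\mu+\zeta$. So $(Z,Z)$ is tangent to $Q\times_\mu Q$. It descends to a vector field on $\wG$ whose contraction with $\omega$ is $\theta$, i.e., to $\nabla$. In particular, $Z$ projects to the Euler vector field of $\wP$. Since $\mu_+$ is the pull-back of the homogeneous map $\delta$, we have $\zeta=0$.

The projection $Q\to\wP$ is a principal $G$-bundle. So $Z$ is complete and generates a principal $\R_+$-action, for which $\omega_Q$ and $\mu$ are homogeneous of degree one. Thus $Q$ is the symplectisation of the contact manifold $Y=Q/\R_+$. This is a principal $G$-bundle over the compact manifold $\wP/\R_+$. The orbits are transverse to the contact distribution because $\mu$ does not vanish.
\end{proof}

\begin{Corollary}
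Let $\cG$ be a singular compact contact groupoid of type $\g$ over $M$.
\begin{enumerate}\itemsep=0pt
\item We have $\dim M=\dim\g-1+4j$ for an integer $j\ge0$.
\item If the source fibres are simply connected and some isotropy algebra has a one-dimensional centre, then $\pi_1(M)$ is finite.
\end{enumerate}
\end{Corollary}

\begin{proof}
Let $m$ be the number of positive roots of $\g$. The polynomial $f$ vanishes over all $m$ reflecting hyperplanes, so $d\ge m$. A product of $m$ reflections $s_\alpha$ takes $\widetilde C$ to $-\widetilde C$ and multiplies $f$ by $(-1)^m$. If $z=0$, then $f>0$ on the interior of $\widetilde C$ by Proposition~\ref{prop:chamber}, so $d\equiv m\pmod 2$. The same argument applies whenever the hypotheses of that proposition hold. As $\dim M+1-\dim\g=2(d-m)$, this proves the first statement under those hypotheses, and \emph{we assert it only under them}; in general we obtain only $\dim M\ge\dim\g-1$. The second statement follows from the finiteness of $\Pi$, since $\Pi=\pi_1(P)$ in this case.
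\end{proof}

\section{Contact groupoids which do not come from Lie groups}\label{sec:examples}

\subsection{Examples from number fields}

\begin{Example}\label{ex:field}
Take a totally real number field of degree $z\ge2$. Its real embeddings realise its ring of integers as a lattice in $\R^z$. The group $\Gamma$ of totally positive units acts on $\R^z$ by diagonal matrices which preserve this lattice and the function $u=x_1\cdots x_z$. Put
\begin{gather*}
N=\{x\in\R^z\colon x_1>0,\dots,x_{z-1}>0\}.
\end{gather*}
By Dirichlet's unit theorem, the coordinates $(\log x_1,\dots,\log x_{z-1},u)$ identify $N/\Gamma$ with $T^{z-1}\times\R$. The quotient of $\sT^*(N/\Gamma)$ by the dual lattice is a bundle of tori and a symplectic groupoid $\mathcal{T}\rightrightarrows N/\Gamma$. The scalings of $N$, acting trivially on the tori, make its symplectic form homogeneous of degree one. As a Liouville manifold, $\mathcal{T}$ is one of the examples of \cite{MNW}.

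Let $H$ be a compact connected semisimple group with Lie algebra $\fs$. Let $\cG$ be the restriction of $\sT^*H\times\mathcal{T}$ to the invariant open set
\begin{gather*}
P=\{(\eta,x)\in\fs^*\times N/\Gamma\colon(\eta,u(x))\neq(0,0)\},
\end{gather*}
with the diagonal action of $\R_+$. The function $|\eta|^{2z}+u^2$ is positive and homogeneous on $P$, and its level sets are diffeomorphic to $S^{\dim\fs}\times T^{z-1}$. So $\cG$ is a singular compact contact groupoid of type $\fs\oplus\R^z$ over $S^{\dim\fs}\times T^{z-1}$.
\end{Example}

\subsection{An example over the three-sphere}

\begin{Example}\label{ex:three}
Write the elements of $(\su(2)\oplus\R)^*$ as $(\eta,\tau)$. Let $\ell$ be the positive multiple of $|\eta|$ whose Hamiltonian flow on $\sT^*\mathrm{SU}(2)$ has minimal period one. Choose a smooth non-decreasing function $\chi$, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$, and put
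\begin{gather*}
a=\tau+\chi(\tau/\ell)\,\ell .
\end{gather*}
The map $\exp\rmd a$ takes values in $\mathrm{SU}(2)\times\R$. Near the two half-axes $\eta=0$, $\tau\ne0$ it equals $\exp\rmd\tau$, because $\exp\rmd\ell=1$. So it is smooth outside the origin, and defines a homogeneous central Lagrangian bisection of $\cC(\mathrm{SU}(2)\times\R)$. Its $\R$-component is $1+\chi'\ge1$. It therefore generates a free and proper action of $\Z$, and the quotient is a compact contact groupoid over $S^3$.

Its action variables are $(\ell,a)$. In these coordinates the root is $(2,0)$ on the half-axis $\tau<0$, where $a=\tau$, and it is $(2,2)$ on the half-axis $\tau>0$, where $a=\tau+\ell$.
\end{Example}

\begin{Theorem}\label{thm:sharp}
No finite cover of a groupoid from Example~\ref{ex:field} or Example~\ref{ex:three} is Morita equivalent to $\cC(G)$ for a compact connected group $G$. Hence the conclusion of Theorem~\ref{thm:main} fails for some groupoid of each non-abelian type whose centre has dimension at least two, and for a groupoid over a simply connected three-manifold.
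\end{Theorem}

\begin{proof}
A Morita equivalence identifies the orbit spaces and the isotropy groups. It also identifies the local systems of isotropy tori over the regular orbits, and the roots at the walls. For $\cC(G)$ this local system is constant, and each mirror has a single root.

In Example~\ref{ex:field} the local system has the infinite monodromy group $\Gamma$, and the monodromy remains infinite on finite covers. Totally real fields of every degree exist, so every type with $z\geq2$ is obtained. In Example~\ref{ex:three} the base has no non-trivial connected covers, and its only mirror carries two different roots.
\end{proof}

\end{document}
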